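\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A short proof of well-posedness for scattering by fractal screens}
\author{Claude}
\date{Autonomous unpublished manuscript}

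\begin{document}
\maketitle

\begin{abstract}
Chandler-Wilde and Hewett showed that, for any bounded planar screen in $\R^n$,
$n=2,3$, each closed subspace of the natural space of densities gives rise to a
well-posed sound-soft or sound-hard boundary value problem, and to an equivalent
boundary integral equation. We give a short, self-contained proof of this theorem.
It rests on the plane wave expansion of the field and on one elementary bound for
the single-layer symbol. Coercivity of the hypersingular operator follows from that
bound by the Cauchy--Schwarz inequality. We use no theorems on layer potentials, no
Fredholm theory, and neither Rellich's lemma nor unique continuation. We also give
short proofs of the companion results on the visibility of the screen and on the
number of distinct solutions, strengthening the latter from infinitely many to a
continuum.
\end{abstract}

\section{Introduction}\label{sec:intro}

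The subject of this paper is the Helmholtz equation
\begin{equation}\label{eq:he}
\Delta v+k^2v=0,\qquad k>0,
\end{equation}
outside a screen $\Gamma$, which may be any bounded subset of the hyperplane
$\Gamma_\infty:=\R^{n-1}\times\{0\}$, $n=2$ or $3$. We write $K:=\overline\Gamma$ and
$D:=\R^n\setminus K$, and we call $v$ \emph{radiating} if
\begin{equation}\label{eq:src}
\partial_rv-\ri kv=o(r^{(1-n)/2})\quad\text{as }r=|x|\to\infty,
\text{ uniformly in }x/r.
\end{equation}

On a rough screen a Dirichlet or Neumann condition can be read in many ways.
Chandler-Wilde and Hewett \cite{CH18} index the readings by the closed subspaces
$V^\mp$ of $H^{\mp1/2}_K$, the space of $H^{\mp1/2}$ distributions on $\Gamma_\infty$
supported in $K$. Their main theorem \cite[Theorems 3.29 and 3.30]{CH18}, which is
Theorem~\ref{thm:main} below, says that every one of the resulting problems
$\sD(V^-)$ and $\sN(V^+)$ is uniquely solvable and is equivalent to a first kind
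boundary integral equation (BIE).

The proof in \cite{CH18} has three substantial inputs. The first is the theory of
layer potentials with Sobolev densities, with its mapping properties and jump
relations \cite{McL}. The second is the continuity and coercivity of the single-layer
and hypersingular operators. This is imported from \cite{CH15}, where, following
Ha-Duong \cite{HD90,HD92}, it is obtained with wavenumber-explicit constants from
estimates for the transform of a truncated fundamental solution and a separate
analysis of the hypersingular form near the sphere $|\xi|=k$. The third is a
uniqueness theorem in $D$, proved by an energy argument and Rellich's lemma.

For the sound-soft problem with $V^-=H^{-1/2}_K$ a later proof is available, due to
Caetano et al.\ \cite{Cae} and developed further in \cite{CS,CCHRS}. It has the merit
of applying to non-planar obstacles. It combines mapping properties of the Newton
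potential, a compact perturbation from wavenumber $\ri$ and the Fredholm alternative,
and it too relies on the uniqueness theorem. It does not treat sound-hard screens.

Our proof covers both boundary conditions and all subspaces, and it does without
these inputs. Three observations make this possible.
\begin{enumerate}
\item Only one estimate is needed: the Fourier transform of a compactly supported
density is locally bounded, and the single-layer symbol is locally integrable. Given
this, the mapping properties and jump relations can be read off from the plane wave
expansion.
\item The single-layer and hypersingular symbols are, up to a constant, reciprocal.
By Cauchy--Schwarz, the \emph{upper} bound for the first form therefore gives the
\emph{lower} bound for the second, in the one line \eqref{eq:cs}.
\item Every radiating solution in $D$ is the potential of its own jumps, a fact that
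needs only uniqueness in free space. So each boundary value problem (BVP) \emph{is}
its BIE, and one application of Lax--Milgram gives uniqueness along with existence.
\end{enumerate}

Much of the raw material is old. The plane wave expansion is Weyl's \cite{Weyl}, and
half-space representations of this type are routine in the Wiener--Hopf approach to
diffraction \cite{MS}. The Fourier formulae for the two sesquilinear forms, and the use
of the fact that their symbols lie in a quadrant, come from \cite{HD90,HD92,CH15}.
Reaching such formulae from complex wavenumbers is suggested in \cite[\S3]{CH15}, and
the free-space uniqueness argument is standard (cf.\ \cite[Chapter 3]{CK}). What we
contribute is the second observation, which we have not found in this literature, and
the resulting reduction of the whole theorem to one bound. The second observation
also loses less than the argument it replaces: it gives the coercivity constant
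conjectured in \cite{CH15} (Remark~\ref{rem:sharp}). Planarity of the screen is
essential to our method.

In \S\ref{sec:prelim} we fix notation and prove two lemmas, from which the main
theorem follows in \S\ref{sec:main}. The rest of the paper is not needed for that
theorem. It recovers the consequences drawn in \cite{CH18} for the standard
formulations (\S\ref{sec:standard}), for the visibility of the screen
(\S\ref{sec:zero}), and for the multiplicity of solutions (\S\ref{sec:many}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and traces}

Put $m:=n-1$, write $x=(y,t)\in\R^m\times\R$, and identify $\Gamma_\infty$ with
$\R^m$. The interior $\Gamma^\circ$ and boundary $\partial\Gamma$ are taken in
$\Gamma_\infty$. With the unitary Fourier transform on $\R^m$ and
$\omega(\xi):=(1+|\xi|^2)^{1/2}$, the norm of $H^s=H^s(\R^m)$ and the pairing of
$H^{-s}$ with $H^s$ are given by
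\[
\|\phi\|_s^2:=\int\omega^{2s}|\hat\phi|^2\rd\xi,\qquad
\pair f\eta:=\int\hat f\,\overline{\hat\eta}\rd\xi .
\]
If one argument is compactly supported, the other need only lie locally in the dual
space; we then insert a cut-off. For closed $F$, $H^s_F$ consists of the elements of
$H^s$ supported in $F$, and $\tH^s(\Gamma^\circ)$ is the closure of
$C_0^\infty(\Gamma^\circ)$ in $H^s$ (zero if $\Gamma^\circ=\emptyset$). For open
$\Omega\subset\R^n$, $W^1(\Omega)$ is the space of $v$ with
$v,\nabla v\in L^2(\Omega)$, and $W^1_0(\Omega)$ is the closure of
$C_0^\infty(\Omega)$ in it. The superscript ``loc'' means that membership holds after
multiplication by any element of $C_0^\infty(\R^n)$. We put $B_R:=\{|x|<R\}$.

Let $U^\pm:=\{\pm t>0\}$. We use the textbook facts about traces on a half-space
\cite[Chapters 3 and 4]{McL}. The trace $\gamma^\pm:W^1(U^\pm)\to H^{1/2}$ is bounded,
has a bounded right inverse, and has kernel $W^1_0(U^\pm)$. If also
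$\Delta v\in L^2(U^\pm)$, the trace $\dn^\pm v\in H^{-1/2}$ of $\partial_tv$ is defined
by
\begin{equation}\label{eq:green}
\pair{\dn^\pm v}{\gamma^\pm w}
=\mp\int_{U^\pm}(\nabla v\cdot\nabla\bar w+\bar w\Delta v)\rd x,
\qquad w\in W^1(U^\pm).
\end{equation}
Both traces extend to the local spaces by means of cut-offs, and we drop the sign
when the two sides agree.

Let $\cR$ be the space of radiating solutions $v\in C^2(D)\cap W^{1,\loc}(D)$ of
\eqref{eq:he}. Such a $v$ is smooth across $\Gamma_\infty\setminus K$, so that
\[
[v]:=\gamma^+v-\gamma^-v\in H^{1/2}_K,\qquad
[\dn v]:=\dn^+v-\dn^-v\in H^{-1/2}_K .
\]

\subsection{The two sesquilinear forms}

Let $z(\xi):=\sqrt{|\xi|^2-k^2}$ for $|\xi|\ge k$ and
$z(\xi):=-\ri\sqrt{k^2-|\xi|^2}$ for $|\xi|<k$, and set
\[
a_S(\phi,\eta):=\frac12\int z^{-1}\hat\phi\,\overline{\hat\eta}\rd\xi,\qquad
a_T(\phi,\eta):=-\frac12\int z\,\hat\phi\,\overline{\hat\eta}\rd\xi,\qquad
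q_\pm(\phi):=\int|z|^{\pm1}|\hat\phi|^2\rd\xi .
\]

\begin{lem}\label{lem:forms}
Let $F\subset\Gamma_\infty$ be compact. With constants depending only on $k$ and $F$,
\begin{equation}\label{eq:low}
\sup_{|\xi|\le2k}|\hat\phi(\xi)|\le C\|\phi\|_{-1/2},\qquad\phi\in H^{-1/2}_F,
\end{equation}
and $q_\pm(\phi)$ is comparable to $\|\phi\|^2_{\pm1/2}$ on $H^{\pm1/2}_F$. Hence
$a_S$ on $H^{-1/2}_F$ and $a_T$ on $H^{1/2}_F$ are continuous, and they are coercive:
$|a_S(\phi,\phi)|\ge c\|\phi\|_{-1/2}^2$ and $|a_T(\phi,\phi)|\ge c\|\phi\|_{1/2}^2$
for some $c>0$.
\end{lem}

\begin{proof}
If $\chi\in C_0^\infty(\R^m)$ equals one near $F$, then
$\hat\phi(\xi)=(2\pi)^{-m/2}\pair{\phi}{\chi\re^{\ri\xi\cdot y}}$, which gives
\eqref{eq:low}. Now $1/z$ is integrable on $|\xi|\le2k$, and $z$ is comparable to
$\omega$ on $|\xi|>2k$. Thus
\begin{equation}\label{eq:upper}
q_-(\phi)\le C\|\phi\|^2_{-1/2},\qquad\phi\in H^{-1/2}_F .
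\end{equation}
For $\psi\in H^{1/2}_F$, Cauchy--Schwarz and \eqref{eq:upper} give
\begin{equation}\label{eq:cs}
\|\psi\|_0^4\le q_+(\psi)\,q_-(\psi)\le Cq_+(\psi)\|\psi\|_0^2 .
\end{equation}
So $\|\psi\|_0^2\le Cq_+(\psi)$, and, as $\omega\le|z|+(1+k^2)^{1/2}$, also
$\|\psi\|_{1/2}^2\le Cq_+(\psi)$. The lower bound for $q_-$ and the upper bound for
$q_+$ hold because $|z|\le C\omega$.

Continuity of the forms follows by Cauchy--Schwarz. Since $z^{\pm1}$ takes its values
on two perpendicular half-lines,
\begin{equation}\label{eq:quadrant}
2\sqrt2\,|a_S(\phi,\phi)|\ge q_-(\phi),\qquad
2\sqrt2\,|a_T(\phi,\phi)|\ge q_+(\phi),
\end{equation}
and this is coercivity.
\end{proof}

\subsection{Radiating fields and layer potentials}

Let $\Phi(x):=\re^{\ri k|x|}/(4\pi|x|)$ if $n=3$ and
$\Phi(x):=\frac\ri4H_0^{(1)}(k|x|)$ if $n=2$. Weyl's expansion reads
\begin{equation}\label{eq:weyl}
\Phi(y,t)=(2\pi)^{-m}\int\frac{\re^{\ri\xi\cdot y-z|t|}}{2z}\rd\xi,\qquad t\ne0 .
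\end{equation}
To check it, replace $k$ by the root of $k^2+\ri\varepsilon$ in the first quadrant,
and $z$ by the root $z_\varepsilon$ of $|\xi|^2-k^2-\ri\varepsilon$ with positive real
part. Then $\Phi$ is an integrable fundamental solution, so its transform on $\R^n$ is
$(2\pi)^{-n/2}(\tau^2+z_\varepsilon^2)^{-1}$, and inversion in $\tau$ gives
\eqref{eq:weyl}. As $\varepsilon\downarrow0$ we have $z_\varepsilon\to z$,
$|z_\varepsilon|\ge|z|$ and
$\operatorname{Re}z_\varepsilon\ge\operatorname{Re}z$, so dominated convergence
applies.

For $\phi\in H^{-1/2}_K$ and $\psi\in H^{1/2}_K$ the single- and double-layer
potentials are
\[
\cS\phi:=\Phi*(\phi\otimes\delta),\qquad\cD\psi:=-\partial_t\cS\psi\qquad\text{in }D.
\]
They are smooth radiating solutions of \eqref{eq:he} in $D$, because every derivative
of $\Phi(\cdot-x')$ is a solution away from $x'$ and satisfies \eqref{eq:src}
uniformly for $x'$ in bounded sets.

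\begin{lem}\label{lem:rep}
The map $(\psi,\phi)\mapsto v:=\cD\psi-\cS\phi$ is a bijection from
$H^{1/2}_K\times H^{-1/2}_K$ onto $\cR$, with inverse $v\mapsto([v],[\dn v])$, and
$\|v\|_{W^1(B_R\setminus K)}\le C_R(\|\psi\|_{1/2}+\|\phi\|_{-1/2})$. For compactly
supported $\eta$, in $H^{-1/2}$ and $H^{1/2}$ respectively,
\begin{equation}\label{eq:traces}
\pair{\gamma^\pm v}\eta=\pm\tfrac12\pair\psi\eta-a_S(\phi,\eta),\qquad
\pair{\dn^\pm v}\eta=\pm\tfrac12\pair\phi\eta+a_T(\psi,\eta).
\end{equation}
\end{lem}

\begin{proof}
For $t\neq0$ the integral \eqref{eq:weyl} converges locally uniformly with all its
derivatives, so we may convolve under the integral sign. This gives
\[
v(y,t)=(2\pi)^{-m/2}\int\re^{\ri\xi\cdot y\mp zt}A_\pm(\xi)\rd\xi
\quad\text{in }U^\pm,\qquad A_\pm:=\tfrac12(\pm\hat\psi-z^{-1}\hat\phi).
\]
For $N\ge2k$ let $v_N$ be the same integral taken over $|\xi|<N$. As $A_\pm$ is
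locally integrable, $v_N$ solves \eqref{eq:he} in $U^\pm$ and is smooth up to the
boundary. By \eqref{eq:low}, $v_{2k}$ and its gradient are bounded by
$C(\|\psi\|_{1/2}+\|\phi\|_{-1/2})$. By Plancherel's theorem in $y$,
\[
\|v-v_N\|^2_{W^1(U^\pm)}=\int_{|\xi|>N}\frac{\omega^2+z^2}{2z}|A_\pm|^2\rd\xi
\le C\int_{|\xi|>N}\big(\omega|\hat\psi|^2+\omega^{-1}|\hat\phi|^2\big)\rd\xi .
\]
Taking $N=2k$ we see that $v\in\cR$, with the stated bound. Letting $N\to\infty$ we
see that $v-v_N\to0$ in $W^1(U^\pm)$. Since $\Delta(v-v_N)=-k^2(v-v_N)$, both traces
of $v_N$ converge to those of $v$. But
\[
\pair{\gamma^\pm v_N}\eta=\int_{|\xi|<N}A_\pm\overline{\hat\eta}\rd\xi,\qquad
\pair{\dn^\pm v_N}\eta=\mp\int_{|\xi|<N}zA_\pm\overline{\hat\eta}\rd\xi,
\]
and the integrals over $\R^m$ converge absolutely by Lemma~\ref{lem:forms}. This
proves \eqref{eq:traces}, and by subtraction $[v]=\psi$ and $[\dn v]=\phi$.

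It remains to show that a field $v\in\cR$ with both jumps zero vanishes. By
\eqref{eq:green} it solves \eqref{eq:he} weakly, hence classically, on all of $\R^n$.
So $\int_{\partial B_R}\bar v\,\partial_rv=\int_{B_R}(|\nabla v|^2-k^2|v|^2)$ is real,
and by \eqref{eq:src}
\[
\int_{\partial B_R}\big(|\partial_rv|^2+k^2|v|^2\big)
=\int_{\partial B_R}|\partial_rv-\ri kv|^2\to0\quad\text{as }R\to\infty .
\]
For fixed $x$, the function $\Phi_x:=\Phi(\cdot-x)$ and its gradient stay bounded in
$L^2(\partial B_R)$. Green's formula on the ball therefore gives
$v(x)=\int_{\partial B_R}(\Phi_x\partial_rv-v\,\partial_r\Phi_x)\to0$.
\end{proof}

\section{The screen problems and their well-posedness}\label{sec:form}

\subsection{The BVPs and their BIEs}\label{sec:main}

Let $V^\pm$ be any closed subspace of $H^{\pm1/2}_K$, and let $(V^\pm)^*$ be the space
of bounded antilinear functionals on it.

\begin{defn}[Problem $\sD(V^-)$]
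Given $g\in(V^-)^*$, find $v\in\cR$ such that $[v]=0$, $[\dn v]\in V^-$, and
$\pair{\gamma^\pm v}\eta=g(\eta)$ for all $\eta\in V^-$.
\end{defn}

\begin{defn}[Problem $\sN(V^+)$]
Given $g\in(V^+)^*$, find $v\in\cR$ such that $[\dn v]=0$, $[v]\in V^+$, and
$\pair{\dn^\pm v}\eta=g(\eta)$ for all $\eta\in V^+$.
\end{defn}

These are the problems of \cite[\S3.2]{CH18}. There the dual of $V^\pm$ is realised as
the orthogonal complement of its annihilator, and the last condition is written with
the orthogonal projection onto that complement. This is the same condition, since the
kernel of the projection is the annihilator. In the same way, the single-layer and
hypersingular operators $S:V^-\to(V^-)^*$ and $T:V^+\to(V^+)^*$ of \cite{CH18} are
given by
\[
(S\phi)(\eta):=\pair{\gamma\cS\phi}\eta=a_S(\phi,\eta),\qquad
(T\psi)(\eta):=\pair{\dn\cD\psi}\eta=a_T(\psi,\eta),
\]
where the second equality in each case is \eqref{eq:traces}. Following \cite{CH18} we
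single out the subspaces with $\tH^{\pm1/2}(\Gamma^\circ)\subset V^\pm$, which we call
\emph{admissible}.

\begin{thm}\label{thm:main}
Let $k>0$, let $\Gamma\subset\Gamma_\infty$ be bounded, and let $V^\pm$ be any closed
subspace of $H^{\pm1/2}_K$.

\textup{(a)} For each $g\in(V^-)^*$, Problem $\sD(V^-)$ has exactly one solution. It
is $v=-\cS\phi$, where $\phi=[\dn v]$ is the only solution in $V^-$ of $S\phi=-g$,
that is, of
\begin{equation}\label{eq:bieD}
a_S(\phi,\eta)=-g(\eta)\quad\text{for all }\eta\in V^- .
\end{equation}

\textup{(b)} For each $g\in(V^+)^*$, Problem $\sN(V^+)$ has exactly one solution. It
is $v=\cD\psi$, where $\psi=[v]$ is the only solution in $V^+$ of $T\psi=g$, that is,
of
\begin{equation}\label{eq:bieN}
a_T(\psi,\eta)=g(\eta)\quad\text{for all }\eta\in V^+ .
\end{equation}

In both cases the norm of the density and $\|v\|_{W^1(B_R\setminus K)}$ are at most
$C_R\|g\|$, with $C_R$ independent of the subspace. If the subspace is admissible,
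then $v$ satisfies the standard boundary condition: $\gamma^\pm v=g$ in case
\textup{(a)}, and $\dn^\pm v=g$ in case \textup{(b)}, as distributions on
$\Gamma^\circ$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rep}, the fields $v\in\cR$ with $[v]=0$ and $[\dn v]\in V^-$ are
exactly the fields $-\cS\phi$ with $\phi\in V^-$, and then $\phi=[\dn v]$. By
\eqref{eq:traces}, the remaining condition of $\sD(V^-)$ is \eqref{eq:bieD}. Likewise
the solutions of $\sN(V^+)$ are exactly the fields $\cD\psi$ with $\psi\in V^+$
satisfying \eqref{eq:bieN}. By Lemma~\ref{lem:forms} and the Lax--Milgram lemma,
\eqref{eq:bieD} and \eqref{eq:bieN} each have exactly one solution, of norm at most
$\|g\|/c$. Lemma~\ref{lem:rep} then bounds $v$. For the last statement, test the
boundary condition with $\eta\in C_0^\infty(\Gamma^\circ)$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $n=3$, let $\Gamma$ be relatively open with diameter $L$, and let
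$\|\cdot\|_{s,k}$ be the norm obtained by replacing $\omega$ with
$(k^2+|\xi|^2)^{1/2}$. For $kL\ge c_0>0$, \cite[Theorem 1.9]{CH15} gives $a_T$ the
coercivity constant $c(kL)^{-2/3}$ in this norm, and it is conjectured there that
$c(kL)^{-1/2}$ is possible. The conjecture follows from \eqref{eq:cs}. Indeed,
\cite[Theorem 1.6]{CH15} gives $|a_S(\psi,\psi)|\le CM\|\psi\|^2_{-1/2,k}$ on
$\tH^{-1/2}(\Gamma)$, with $M:=1+(kL)^{1/2}$ and $C$ absolute. For
$\psi\in\tH^{1/2}(\Gamma)$ we thus have $q_-(\psi)\le CMk^{-1}\|\psi\|_0^2$ by
\eqref{eq:quadrant}, and so $k\|\psi\|_0^2\le CMq_+(\psi)$ by the first inequality in
\eqref{eq:cs}. As $(k^2+|\xi|^2)^{1/2}\le|z|+\sqrt2k$, we conclude that
$|a_T(\psi,\psi)|\ge cM^{-1}\|\psi\|^2_{1/2,k}$.
\end{rem}

\subsection{Scattering problems and the standard formulations}\label{sec:standard}

Let $u^i\in W^{1,\loc}(\R^n)$, with $\Delta u^i$ locally square integrable, be an
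incident field; its jumps vanish. The scattering problems $\sS\sD(V^-)$ and
$\sS\sN(V^+)$ ask for the solution $u^s$ of $\sD(V^-)$ with
$g=-\pair{\gamma u^i}{\cdot}$, and of $\sN(V^+)$ with $g=-\pair{\dn u^i}{\cdot}$,
respectively. Both are well-posed by Theorem~\ref{thm:main}. Suppose that the subspace
is admissible and $u^i$ solves \eqref{eq:he} near $K$. Then the data on $\Gamma^\circ$
are smooth, so by elliptic regularity at a flat boundary \cite[Chapter 4]{McL} $u^s$
is smooth up to either side of $\Gamma^\circ$ and satisfies the boundary condition
there classically.

The standard weak problems ask instead for $u^s\in\cR$ such that $u:=u^i+u^s$ lies in
$W^{1,\loc}_0(D)$ (sound-soft), or satisfies (sound-hard)
\begin{equation}\label{eq:wn}
\int_D(\nabla u\cdot\nabla\bar w+\bar w\Delta u)\rd x=0
\quad\text{for all }w\in W^1(D)\text{ with bounded support.}
\end{equation}
Our next result completes the proof of \cite[Corollaries 3.31 and 3.32]{CH18}. The
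solvability of the weak problems, which is an input there, is a consequence here.

\begin{cor}\label{cor:weak}
The weak sound-soft and sound-hard problems are equivalent to $\sS\sD(H^{-1/2}_K)$ and
$\sS\sN(H^{1/2}_K)$, respectively. In particular they are well-posed.
\end{cor}

\begin{proof}
For these subspaces the conditions $[\dn u^s]\in V^-$ and $[u^s]\in V^+$ are automatic.
In the sound-soft case it is enough to apply, to cut-offs of $u$, the identity
\begin{equation}\label{eq:W0}
W^1_0(D)=\{w\in W^1(\R^n):\pair{\gamma w}\eta=0\text{ for all }\eta\in H^{-1/2}_K\}.
\end{equation}
The right-hand side is closed and contains $C_0^\infty(D)$. Conversely, let $w$ belong
to it. The annihilator of $C_0^\infty(\Gamma_\infty\setminus K)$ is $H^{-1/2}_K$, so
by Hahn--Banach there are $w_j\in C_0^\infty(D)$ with $\gamma w_j\to\gamma w$ in
$H^{1/2}$. If $E:H^{1/2}\to W^1(\R^n)$ is a bounded right inverse of $\gamma$, then
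$w-w_j-E\gamma(w-w_j)$ has zero trace, and so lies in
$W^1_0(U^+)\oplus W^1_0(U^-)\subset W^1_0(D)$. Letting $j\to\infty$ gives
$w\in W^1_0(D)$.

In the sound-hard case, by \eqref{eq:green}, the integral in \eqref{eq:wn} equals
$-\pair{[\dn u]}{\gamma^-w}-\pair{\dn^+u}{[w]}$. Here $\gamma^-w$ and $[w]$ range
independently over the compactly supported elements of $H^{1/2}$ and over $H^{1/2}_K$.
So \eqref{eq:wn} says that $[\dn u]=0$ and that $\dn^\pm u$ annihilates $H^{1/2}_K$.
\end{proof}

We also recover the criterion of \cite[Theorem 6.2]{CH18} for uniqueness when the
boundary condition is imposed on $\Gamma^\circ$ alone.

\begin{cor}
Fields in $\cR$ are determined by the restrictions of $\gamma^\pm v$ to $\Gamma^\circ$
if and only if $H^{1/2}_{\partial\Gamma}=\{0\}$ and
$\tH^{-1/2}(\Gamma^\circ)=H^{-1/2}_K$. The same holds for $\dn^\pm v$, with the
exponents $1/2$ and $-1/2$ interchanged.
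\end{cor}

\begin{proof}
By \eqref{eq:traces}, both traces $\gamma^\pm(\cD\psi-\cS\phi)$ vanish on
$\Gamma^\circ$ exactly when $\psi\in H^{1/2}_{\partial\Gamma}$ and
$a_S(\phi,\cdot)=0$ on $\tH^{-1/2}(\Gamma^\circ)$. By Lax--Milgram, such $\phi$ form a
complement of $\tH^{-1/2}(\Gamma^\circ)$ in $H^{-1/2}_K$. The Neumann case is the
same, with $a_T$ in place of $a_S$.
\end{proof}

\section{Which screens can be seen?}\label{sec:zero}

From now on we treat the two boundary conditions together, setting
\[
(s,a,f):=(-\tfrac12,a_S,\gamma u^i)\ \text{(sound-soft)},\qquad
(s,a,f):=(\tfrac12,a_T,-\dn u^i)\ \text{(sound-hard)}.
\]
For a closed subspace $V\subset H^s_K$, the scattered field $u^s_V$ determines, and is
determined by, the density $\phi_V\in V$ that solves
\begin{equation}\label{eq:var}
a(\phi_V,\eta)=\pair f\eta\quad\text{for all }\eta\in V .
\end{equation}
Call a set of unit vectors $d=(d',d_n)$ \emph{negligible} if it is finite ($n=2$) or
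of zero surface measure ($n=3$). For the plane wave $u^i=\re^{\ri kd\cdot x}$, the
number $\pair f\eta$ is $(2\pi)^{m/2}\overline{\hat\eta(kd')}$, multiplied by
$-\ri kd_n$ in the sound-hard case. As $\hat\eta$ is entire for $\eta\in H^s_K$,
\begin{equation}\label{eq:generic}
0\ne\eta\in H^s_K\quad\Longrightarrow\quad
\pair f\eta\ne0\text{ for all $d$ outside a negligible set.}
\end{equation}
This use of analyticity is taken from \cite[\S4]{CH18}, as is the choice of multiplier
in the proof of (b) below. The following is \cite[Theorem 4.7]{CH18}. In it,
$\operatorname{cap}(K)$ is the infimum of $\|w\|^2_{W^1(\R^n)}$ over the
$w\in C_0^\infty(\R^n)$ with $w\ge1$ near $K$.

\begin{thm}\label{thm:zero}
\textup{(a)} If $V=\{0\}$ then $u^s_V=0$. Otherwise $u^s_V\ne0$ for all incident plane
waves with direction outside a negligible set.

\textup{(b)} Let $u^i$ be smooth near $K$, and let $f$ have no zero on $K$. If
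$V=H^s_K\ne\{0\}$, or if $V$ is admissible and $\Gamma^\circ\ne\emptyset$, then
$u^s_V\ne0$.

\textup{(c)} The conditions $H^{-1/2}_K=\{0\}$, $W^1_0(D)=W^1(\R^n)$ and
$\operatorname{cap}(K)=0$ are equivalent. They hold if $\dim_{\mathrm H}K<n-2$ and fail
if $\dim_{\mathrm H}K>n-2$. The space $H^{1/2}_K$ is zero if $K$ has zero surface
measure, and is non-zero if $K^\circ\ne\emptyset$.
\end{thm}

The hypothesis on $u^i$ in (b) holds for plane waves and for point sources in $D$,
provided in the sound-hard case that $d_n\ne0$, or that the source is off
$\Gamma_\infty$.

\begin{proof}
By \eqref{eq:var}, $u^s_V=0$ if and only if $f$ annihilates $V$, so (a) follows from
\eqref{eq:generic}. For (b), take $\eta\ne0$ in $H^s_K$ or in
$C_0^\infty(\Gamma^\circ)$, according to the case. Then $V$ contains
$\eta_\xi:=\re^{-\ri\xi\cdot y}\eta/\bar f$, and
$\pair f{\eta_\xi}=(2\pi)^{m/2}\overline{\hat\eta(\xi)}$ is non-zero for some $\xi$.

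In (c), the first equivalence is \eqref{eq:W0} together with the surjectivity of
$\gamma$. The second equivalence, and the stated dimension criteria for
$\operatorname{cap}(K)=0$, are classical facts about compact subsets of $\R^n$, which
we quote, as \cite{CH18} does; see \cite[\S13.2]{Maz} and \cite[\S5.1]{AH}. The last
sentence holds because $C_0^\infty(K^\circ)\subset H^{1/2}_K\subset L^2(K)$.
\end{proof}

\section{How many different solutions are there?}\label{sec:many}

Write $V_{\min}:=\tH^s(\Gamma^\circ)$ and $V_{\max}:=H^s_K$. If these coincide there is
one admissible problem, and by Corollary~\ref{cor:weak} it is the weak problem. If they
differ, \cite[Theorems 5.5 and 5.6]{CH18} produce infinitely many solutions by showing
that $V_{\max}/V_{\min}$ is infinite-dimensional. We shall see that dimension two is
enough, and yields more. The next lemma borrows the localisation idea of
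\cite[Lemma 5.2]{CH18}, but it avoids the approximation result quoted there.

\begin{lem}\label{lem:two}
If $V_{\min}\ne V_{\max}$ then $\dim(V_{\max}/V_{\min})\ge2$.
\end{lem}

\begin{proof}
By Hahn--Banach there are $\eta\in V_{\max}$ and $w\in H^{-s}$, with $w=0$ on
$\Gamma^\circ$, such that $\pair\eta w\ne0$. One of the two, call it $h$, lies in
$H^{1/2}$. We may assume that $h$ is bounded. Indeed, the truncations
$h/\max(1,|h|/N)$ do not increase the support or the Slobodeckij seminorm
\[
|h|_{1/2}^2:=\iint\frac{|h(y)-h(y')|^2}{|y-y'|^{m+1}}\rd y\rd y',
\]
and they tend to $h$ in $L^2$, hence weakly in $H^{1/2}$.

Consider the compactly supported distribution $\mu(\chi):=\pair{\chi\eta}w$, for which
$\mu(1)\ne0$. Suppose that its support is a single point $p$. Take a real
$\chi\in C_0^\infty(\R^m)$ equal to one near $0$, and let $\chi_j(y):=\chi(j(y-p))$.
Then $\chi_jh\to0$ in $L^2$, and
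\[
|\chi_jh|_{1/2}\le\|\chi\|_\infty|h|_{1/2}+j^{(1-m)/2}\|h\|_\infty|\chi|_{1/2}
\]
is bounded. So $\chi_jh\to0$ weakly in $H^{1/2}$, and $\mu(1)=\mu(\chi_j)\to0$, a
contradiction.

The support thus has at least two points, and there are test functions
$\rho_1,\rho_2$ with disjoint supports and $\mu(\rho_i)\ne0$. If
$c_1\rho_1\eta+c_2\rho_2\eta\in V_{\min}$, then multiplication by cut-offs shows that
each $c_i\rho_i\eta\in V_{\min}$, and pairing with $w$ gives $c_i=0$. So $\rho_1\eta$
and $\rho_2\eta$ are independent modulo $V_{\min}$.
\end{proof}

\begin{thm}\label{thm:many}
Let $u^i=\re^{\ri kd\cdot x}$, with either boundary condition.

\textup{(a)} If $V_1\ne V_2$ are closed subspaces of $H^s_K$, then
$u^s_{V_1}\ne u^s_{V_2}$ for all $d$ outside a negligible set.

\textup{(b)} If $V_{\min}\ne V_{\max}$, then the set of admissible subspaces has the
cardinality $\mathfrak c$ of the continuum. For all $d$ outside a negligible set, so
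does the set of the corresponding scattered fields.
\end{thm}

\begin{proof}
(a) We may suppose that there is some $\eta\in V_2\setminus V_1$. By Lax--Milgram for
the adjoint form, there is $\eta_1\in V_1$ with $a(\cdot,\eta_1)=a(\cdot,\eta)$ on
$V_1$. If $\phi_{V_1}=\phi_{V_2}=\phi$, then
$\pair f{\eta-\eta_1}=a(\phi,\eta)-a(\phi,\eta_1)=0$. Since $\eta-\eta_1$ is non-zero
and independent of $d$, \eqref{eq:generic} applies.

(b) Fix any $d$ with $\phi_{V_{\min}}\ne\phi_{V_{\max}}$; by (a) only a negligible set
is excluded. The residual $\ell:=\pair f\cdot-a(\phi_{V_{\min}},\cdot)$ vanishes on
$V_{\min}$ but not on $V_{\max}$. By Lemma~\ref{lem:two} there are
$\eta_0,\eta_1\in V_{\max}$, independent modulo $V_{\min}$, with $\ell(\eta_0)=1$ and
$\ell(\eta_1)=0$. The subspaces
\[
W_\lambda:=V_{\min}+\C(\eta_0+\lambda\eta_1),\qquad\lambda\in\C,
\]
are closed and admissible, and any two of them intersect in $V_{\min}$. No
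$\phi_{W_\lambda}$ lies in $V_{\min}$, for it would then equal $\phi_{V_{\min}}$, and
$\ell$ would vanish on $W_\lambda$. So the densities $\phi_{W_\lambda}$ are all
different, and both cardinalities are at least $\mathfrak c$. They are no larger,
because a separable metric space has at most $\mathfrak c$ closed subsets.
\end{proof}

\end{document}
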